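\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\li}{\ell^{\infty}}
\numberwithin{equation}{section}

\begin{document}
\title{Complemented MASA Bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the range of every bounded, idempotent MASA bimodule map on $B(\cl H)$, with $\cl H$ separable, is completely isomorphic to a weak*-closed ternary subalgebra. Thirteen spaces account for all the infinite dimensional ranges. Neither contractivity nor weak*-continuity is assumed. We also classify the MASA bimodules that are complemented in $B(\cl H)$ merely as Banach spaces. For discrete MASAs, the solution of the Kadison--Singer problem gives the underlying dichotomy without any projection. For continuous MASAs we show that the projection is needed.
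\end{abstract}
\maketitle

\section{Introduction}

Let $\cl H$ be a separable, infinite dimensional Hilbert space, let $\cl M\subseteq B(\cl H)$ be a maximal abelian selfadjoint subalgebra (MASA), and let $R$ and $C$ denote $\ell^2$ with its row and column operator space structures. We prove that every infinite dimensional, completely complemented $\cl M$-bimodule in $B(\cl H)$ is completely isomorphic to one of the following thirteen spaces:
\begin{equation}\label{list}
\begin{gathered}
R,\quad C,\quad R\oplus C,\quad \li,\quad \li\oplus R,\quad \li\oplus C,\quad \li\oplus R\oplus C,\\
\li(R),\quad \li(R)\oplus C,\quad \li(C),\quad \li(C)\oplus R,\\
\li(R)\oplus\li(C),\quad B(\cl H).
\end{gathered}
\end{equation}
This applies in particular to the range of any bounded, idempotent $\cl M$-bimodule map. Each space on the list is the range of a contractive Schur idempotent, and can thus be realized as a weak*-closed {\em ternary subalgebra}, that is, a subspace closed under $(x,y,z)\mapsto xy^*z$. If the bimodule is complemented only as a Banach space, then it is isomorphic to $\ell^2$, $\li$, $\li\oplus\ell^2$, $\li(\ell^2)$ or $B(\cl H)$. These results are noncommutative versions of Lindenstrauss' theorem \cite{Li} that every infinite dimensional complemented subspace of $\li$ is isomorphic to $\li$.

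Solel \cite{So} showed that a contractive, weak*-continuous, idempotent MASA bimodule map has a ternary subalgebra as its range, and conjectured that continuity is unnecessary. Paulsen \cite{Pa2} disproved this. The range of a completely contractive idempotent still carries an abstract ternary product \cite{Yo}, and the isomorphism types of such ranges were studied in \cite{CS,RW,RY}. No such product is available for idempotents of larger norm.

For those, the closest earlier results concern Schur multipliers. Beke, Goh, Hatami, Jaffe and Naylor \cite{BG} answered a question of Katavolos and Paulsen \cite{KP} by writing every Schur idempotent as a finite signed sum of contractive ones. Balla, Hambardzumyan and Tomon \cite{BHT} (see also \cite{To}) proved that a Schur idempotent whose pattern contains no large square is supported on the union of a set with boundedly many points in each row and a set with boundedly many points in each column. For discrete MASAs, their theorem already gives the division into large and small ranges on which our classification rests. These arguments work with the entries of the multiplier. They do not apply to singular maps, which vanish on all the compact operators.

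Our proof works with a single operator in the bimodule. If its rows and columns are small compared with its norm, then a random coloring of the rows and columns produces a large matrix algebra inside the bimodule. If there is no such operator, then the bimodule embeds into $\li(R)\oplus\li(C)$. We do not obtain the classification of {\em all} completely complemented subspaces of $B(\cl H)$, which is the counterpart of a problem of Rosenthal \cite{Ro} about the compact operators. As far as we know, it remains open.

Section~2 contains the coloring argument and Section~3 the classification. In Section~4 we determine what survives when no projection is given.

\section{Matrix Algebras in MASA Bimodules}

In this section we introduce two seminorms that measure the rows and columns of an operator, and show how they decide whether a complemented bimodule contains large matrix algebras.

A {\em bimodule} will always be a norm closed $\cl M$-bimodule $X\subseteq B(\cl H)$. A {\em partition} is a finite family of mutually orthogonal projections in $\cl M$ with sum $I$. A {\em corner} of $X$ is a bimodule $eXf$, where $e,f\in\cl M$ are projections. We write $M_{p,q}$ for the $p\times q$ matrices and $E_{l,l'}$ for the matrix units. Direct sums carry the supremum norm.

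We use two standard facts \cite[Theorems~8.2 and 8.4]{Pa1}. First, a completely bounded map into $B(\cl H)$ extends to any larger operator space with the same cb-norm. Second, a completely bounded map $T$ on $B(\cl H)$ has the form $T(z)=V^*\pi(z)W$, where $\pi$ is a unital *-representation and $\|V\|,\|W\|\le\|T\|_{cb}^{1/2}$.

\begin{defn}
For $y\in B(\cl H)$ set
\[
\rho(y)=\inf\max_i\|e_iy\|,\qquad \kappa(y)=\inf\max_j\|yf_j\|,
\]
where the infima are over all partitions $(e_i)$ and $(f_j)$. We call a bimodule $X$ {\bf row normed}, {\bf column normed} or {\bf sparse} if there is a constant $K$ such that, respectively,
\[
\|y\|\le K\rho(y),\qquad \|y\|\le K\kappa(y),\qquad\text{or}\qquad \|y\|\le K\max\{\rho(y),\kappa(y)\}
\]
for all $y\in X$.
\end{defn}

Passing from $y$ to $eyf$ does not increase $\rho$ or $\kappa$. Hence, if $e=e'+e''$ and $f=f'+f''$, then $eXf$ has one of these three properties if and only if each of the four smaller corners has it.

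The following lemma is due to Smith \cite{Sm}. By a {\em step isometry} we mean a map $c:\cl H\to\bb C^n\otimes\cl H$ of the form $c\eta=\sum_j t_j\otimes f_j\eta$, where $(f_j)$ is a partition and the $t_j\in\bb C^n$ are unit vectors.

\begin{lemma}\label{smith}
For $x\in M_n(B(\cl H))$ we have $\|x\|=\sup\|d^*xc\|$, where $c$ and $d$ range over the step isometries. Consequently, $\|T\|_{cb}=\|T\|$ for every bounded $\cl M$-bimodule map $T$ on $B(\cl H)$.
\end{lemma}
\begin{proof}
Let $\xi_0$ be a cyclic vector for $\cl M$. The vectors $\sum_j \gamma_jt_j\otimes f_j\xi_0$, with scalars $\gamma_j$, are dense in $\bb C^n\otimes\cl H$, and each lies in the range of a step isometry. This proves the formula. The entries of $c$ and $d$ belong to $\cl M$, so $d^*T(x)c=T(d^*xc)$, where $T$ is applied to $x$ entrywise. The second claim follows.
\end{proof}

\begin{prop}\label{embed}
A bimodule $X$ is completely isomorphic to a subspace of
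\begin{itemize}
\item[(i)] $\li(R)$, if it is row normed,
\item[(ii)] $\li(C)$, if it is column normed,
\item[(iii)] $\li$, if it is both row and column normed,
\item[(iv)] $\li(R)\oplus\li(C)$, if it is sparse.
\end{itemize}
\end{prop}
\begin{proof}
Let $(\eta_m)$ be dense in the unit sphere of $\cl H$. The maps
\[
J_R(y)=(\eta_m^*y)_m,\qquad J_C(y)=(y\eta_m)_m,\qquad J_0(y)=(\langle y\eta_m,\eta_{m'}\rangle)_{m,m'}
\]
are complete contractions into $\li(R)$, $\li(C)$ and $\li$. Let $x\in M_n(X)$, and let $d=\sum s_i\otimes e_i$ and $c=\sum t_j\otimes f_j$ be step isometries. Then $y=d^*xc$ belongs to $X$, and
\[
\|yf_j\|\le\sup_m\|x(t_j\otimes\eta_m)\|\le\|J_C(x)\|.
\]
In the same way, $\|e_iy\|\le\|J_R(x)\|$ and $\|e_iyf_j\|\le\|J_0(x)\|$. Now (i), (ii) and (iv) follow from Lemma~\ref{smith}. For (iii), note that
$\|y\|\le K\max_j\|yf_j\|\le K^2\max_{i,j}\|e_iyf_j\|$.
\end{proof}

\begin{remark}\label{converse}
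If $Y$ is completely isomorphic to a subspace of $\li(R)\oplus\li(C)$, then for some $K$, all $n$ and all $x\in M_n(Y)$,
\[
\|x\|\le K\sup\{\|s^*x\|,\|xt\| : s,t\in\bb C^n \text{ unit vectors}\}.
\]
The matrix $x=(E_{i,j})\in M_n(M_n)$ has norm $n$, while the supremum is $\sqrt n$. So $Y$ contains no completely isomorphic copy of $B(\cl H)$.

If $Y$ is a bimodule and $y\in Y$, then $x=(e_iyf_j)$ has norm $\|y\|$. Moreover,
$\|xt\|^2=\|\sum_j|t_j|^2yf_jy^*\|\le\max_j\|yf_j\|^2$,
and similarly $\|s^*x\|\le\max_i\|e_iy\|$. Thus the converse of (iv) holds.
\end{remark}

We now come to the coloring argument. Suppose that $b$ has small columns, and that $Q$ keeps each column with probability $1/m$. Then $mbQb^*$ is close to $bb^*$ on any given vector, although its norm may be large. A resolvent removes the large part without disturbing that vector.

\begin{lemma}\label{color}
Let $\pi:B(\cl H)\to B(\cl K)$ be a unital *-representation, let $(f_j)$ be a partition, and let $W:\cl H\to\cl K$ be a bounded operator with $\pi(f_j)W=Wf_j$ for all $j$. Let $b\in B(\cl H)$ be a contraction, let $h=bb^*$, and let $\eta$ be a unit vector. Fix $k\ge1$ and $\delta>0$, and if $k>1$ assume that $\|bf_j\|^2\le\delta$ for all $j$.

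Then there are mutually orthogonal projections $Q_1,\dots,Q_k\in\cl M$, operators $b_l=b_lQ_l$ with $\|b_l\|\le 1/2$, and vectors $\eta_l=Q_l\eta_l$ with $\|\eta_l\|\le\sqrt2$, such that
\[
\|\pi(b_l)W\eta_l-\pi((I+h)^{-1}b)W\eta\|\le 4k\sqrt\delta\,\|W\|,\qquad 1\le l\le k.
\]
\end{lemma}
\begin{proof}
For $k=1$ take $Q_1=I$, $b_1=(I+h)^{-1}b$ and $\eta_1=\eta$.

Let $k>1$, and set $m=2k$, $w=W\eta$ and $u=\pi((I+h)^{-1}b)w$. Give each index $j$ one of $m$ colors, uniformly and independently. Let $Q_l$ be the sum of the $f_j$ of color $l$, and put
\[
h_l=mbQ_lb^*,\qquad r_l=m\pi(bQ_l)w-\pi(b)w,\qquad r_l'=\pi(h_l-h)u.
\]
For fixed $l$, the coefficients of the $f_j$ in $mQ_l-I$ are independent, with mean $0$ and variance $m-1$. Therefore,
\begin{align*}
\bb E\|r_l\|^2&=(m-1)\sum_j\|\pi(bf_j)w\|^2\le m\delta\sum_j\|\pi(f_j)w\|^2=m\delta\|w\|^2,\\
\bb E\|r_l'\|^2&=(m-1)\sum_j\|\pi(bf_jb^*)u\|^2\le m\delta\|\pi(b^*)u\|^2\le m\delta\|w\|^2.
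\end{align*}
Fix a coloring with $\sum_l(\|r_l\|^2+\|r_l'\|^2)\le 2m^2\delta\|w\|^2$. Then $\|r_l\|+\|r_l'\|\le 2m\sqrt\delta\|w\|$ for every $l$. Define
\[
b_l=\sqrt m\,(I+h_l)^{-1}bQ_l,\qquad \eta_l=\sqrt m\,Q_l\eta.
\]
We have $b_lb_l^*=h_l(I+h_l)^{-2}\le \frac14I$. Since $\pi(I+h)u=\pi(b)w$,
\begin{align*}
\pi(b_l)W\eta_l-u&=\pi((I+h_l)^{-1})\big(m\pi(bQ_l)w-\pi(I+h_l)u\big)\\
&=\pi((I+h_l)^{-1})(r_l-r_l'),
\end{align*}
which gives the required estimate. Finally, $\sum_{l=1}^m\|\eta_l\|^2=m$, so at least $k$ colors satisfy $\|\eta_l\|^2\le2$. We keep $k$ of these.
\end{proof}

In the next theorem $\Phi$ need not be a bimodule map. If it is not completely bounded, we set $\|\Phi\|_{cb}=\infty$.

\begin{thm}\label{matrix}
Let the bimodule $X$ be the range of an idempotent $\Phi$ on $B(\cl H)$ with $\|\Phi\|\le\lambda$. Let $1\le p,q\le k$ and $\delta=(256\lambda k^3)^{-2}$. Suppose that $y\in X$ has norm one, that $\rho(y)<\delta$ if $p>1$, and that $\kappa(y)<\delta$ if $q>1$.

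Then there are two families $P_1,\dots,P_p$ and $Q_1,\dots,Q_q$ of mutually orthogonal projections in $\cl M$, and linear maps $\alpha:M_{p,q}\to X$ and $\beta:B(\cl H)\to M_{p,q}$, such that
\begin{itemize}
\item[(i)] $\beta\circ\alpha$ is the identity map,
\item[(ii)] $\|\alpha\|\le4\lambda$, $\|\alpha\|_{cb}\le4\|\Phi\|_{cb}$ and $\|\beta\|_{cb}\le2$,
\item[(iii)] $\alpha(E_{l,l'})\in P_lXQ_{l'}$, and the $(l,l')$ entry of $\beta(z)$ depends only on $P_lzQ_{l'}$.
\end{itemize}
\end{thm}
\begin{proof}
We begin by averaging $\Phi$. For a partition $\cl G$, set
\[
\Phi_{\cl G}(z)=\sum_{g,g'\in\cl G}g\Phi(gzg')g'.
\]
This is the average of the maps $z\mapsto u\Phi(uzv)v$ over all $u,v$ of the form $\sum_{g\in\cl G}\pm g$. Hence its norm and cb-norm are at most those of $\Phi$. It maps into $X$, fixes $X$, and is a bimodule map over the span of $\cl G$.

Order the partitions by refinement, and let $T$ be a point-weak* cluster point of the net $(\Phi_{\cl G})$. Then $T$ is an $\cl M$-bimodule map with $T(y)=y$, and $\|T\|_{cb}\le\lambda$ by Lemma~\ref{smith}. Write $T(z)=V^*\pi(z)W$ with $\|V\|,\|W\|\le\sqrt\lambda$.

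Choose a partition $(e_i)$ with $\|e_iy\|\le\delta$ if $p>1$, and a partition $(f_j)$ with $\|yf_j\|\le\delta$ if $q>1$. Otherwise use the trivial partition. Replacing $V$ by $\sum\pi(e_i)Ve_i$ and $W$ by $\sum\pi(f_j)Wf_j$ does not increase their norms. It does not change $T$, because $T$ is a bimodule map. So we may assume that $\pi(e_i)V=Ve_i$ and $\pi(f_j)W=Wf_j$.

Let $y=hU$ be the polar decomposition with $h=|y^*|$, and set $a=h^{1/2}$ and $b=aU$. Then $y=ab$ and $aa^*=bb^*=h$. Also,
\begin{equation}\label{root}
\|ae_i\|^2=\|e_i|y^*|e_i\|\le\|e_iy\|,\qquad \|bf_j\|^2=\|f_j|y|f_j\|\le\|yf_j\|.
\end{equation}
Choose unit vectors $\xi,\eta$ with $\gamma=\langle y\eta,\xi\rangle\ge1/2$. Apply Lemma~\ref{color} to $(V,a,\xi)$ with $p$ in place of $k$, obtaining $P_l,a_l,\xi_l$. Apply it to $(W,b,\eta)$ with $q$ in place of $k$, obtaining $Q_{l'},b_{l'},\eta_{l'}$. Define
\[
\alpha_0(E_{l,l'})=a_l^*(I+h)^2b_{l'},\qquad \beta(z)=(\langle z\eta_{l'},\xi_l\rangle)_{l,l'}.
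\]
The columns $A=(a_l)$ and $B=(b_{l'})$ have norm at most $1/2$, because the $P_l$ are mutually orthogonal and so are the $Q_{l'}$. Since $\alpha_0(z)=A^*(z\otimes(I+h)^2)B$, we get $\|\alpha_0\|_{cb}\le1$. The $\xi_l$ and the $\eta_{l'}$ are orthogonal families of vectors of norm at most $\sqrt2$, so $\|\beta\|_{cb}\le2$.

Since $T$ is a bimodule map, $\beta T\alpha_0$ is a Schur multiplier on $M_{p,q}$. Its $(l,l')$ entry is
\[
\big\langle\pi((I+h)^2)\,\pi(b_{l'})W\eta_{l'},\ \pi(a_l)V\xi_l\big\rangle.
\]
Replace $\pi(b_{l'})W\eta_{l'}$ by $\pi((I+h)^{-1}b)W\eta$, and replace $\pi(a_l)V\xi_l$ by $\pi((I+h)^{-1}a)V\xi$. The resolvents cancel, and the expression becomes
\[
\langle\pi(ab)W\eta,V\xi\rangle=\langle T(y)\eta,\xi\rangle=\gamma.
\]
All four of these vectors have norm at most $\sqrt\lambda$, and $\|(I+h)^2\|\le4$. So by Lemma~\ref{color}, the replacement changes the entry by at most $32k\lambda\sqrt\delta=1/(8k^2)$. Summing over the entries gives $\|\beta T\alpha_0-\gamma\,\mathrm{id}\|_{cb}\le1/8$.

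The map $\beta$ is weak*-continuous and $M_{p,q}$ is finite dimensional. Hence there is a partition $\cl G$, whose span contains every $P_l$ and $Q_{l'}$, such that $S=\beta\Phi_{\cl G}\alpha_0$ satisfies $\|S-\gamma\,\mathrm{id}\|_{cb}\le1/4$. Then $S$ is an invertible Schur multiplier with $\|S^{-1}\|_{cb}\le4$, and $\alpha=\Phi_{\cl G}\alpha_0S^{-1}$ has the stated properties.
\end{proof}

The theorem also applies to each corner $eXf$, which is the range of the idempotent $z\mapsto e\Phi(z)f$. In that case we may replace $P_l$, $Q_{l'}$ and $\beta(z)$ by $eP_l$, $fQ_{l'}$ and $\beta(ezf)$, and so assume that $P_l\le e$ and $Q_{l'}\le f$.

\section{Complemented MASA Bimodules}

In this section we prove the classification. We first state it and record its consequence for bimodule maps.

\begin{thm}\label{main}
Let $X$ be an infinite dimensional $\cl M$-bimodule that is the range of a bounded idempotent $\Phi:B(\cl H)\to B(\cl H)$.
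\begin{itemize}
\item[(i)] As a Banach space, $X$ is isomorphic to $\ell^2$, $\li$, $\li\oplus\ell^2$, $\li(\ell^2)$ or $B(\cl H)$.
\item[(ii)] If $\Phi$ is completely bounded, then $X$ is completely isomorphic to one of the spaces in \eqref{list}. It is completely isomorphic to $B(\cl H)$ if and only if it is not sparse.
\end{itemize}
\end{thm}

\begin{cor}
The range of any bounded, idempotent $\cl M$-bimodule map on $B(\cl H)$ is completely isomorphic to a weak*-closed ternary subalgebra of $B(\cl H)$.
\end{cor}
\begin{proof}
The range is a bimodule, and the map is completely bounded by Lemma~\ref{smith}. A finite dimensional range is completely isomorphic to some $\ell^\infty_n$. Each space in \eqref{list} is a countable $\li$-sum of spaces $B(\cl H_1,\cl H_2)$ with $\cl H_1,\cl H_2$ separable, and so can be realized block diagonally as a weak*-closed ternary subalgebra.
\end{proof}

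\begin{prob}
Is every infinite dimensional, completely complemented subspace of $B(\cl H)$ completely isomorphic to one of the spaces in \eqref{list}?
\end{prob}

We prove the two parts of Theorem~\ref{main} together. In the rest of this section, maps and isomorphisms are understood to be bounded in case (i) and completely bounded in case (ii). We write $Y\cong Z$ for isomorphism, and $Y\prec Z$ if the identity of $Y$ factors through $Z$.

We first recall Pe{\l}czy\'nski's decomposition method \cite{Pe}.

\begin{lemma}\label{pel}
Suppose that $Z\cong\li(Z)$. If $Z\prec Y$, then $Y\cong Y\oplus Z$. If $Y\prec Z$, then $Z\cong Y\oplus Z$. Hence $Z\prec Y\prec Z$ implies that $Y\cong Z$.
\end{lemma}
\begin{proof}
In the first case, $Y\cong Y'\oplus Z\cong Y'\oplus Z\oplus Z\cong Y\oplus Z$. In the second case, $Z\cong Y\oplus Y'$, and so $Z\cong\li(Y)\oplus\li(Y')\cong Y\oplus Z$.
\end{proof}

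The lemma applies to $\li(R)$, to $\li(C)$ and to their sum. It applies to $B(\cl H)$ as well. Indeed, $\li(B(\cl H))\prec B(\cl H)\prec\li(B(\cl H))$, so the lemma itself shows that $B(\cl H)\cong\li(B(\cl H))$.

Say that a corner $eXf$ {\em carries} $M_{p,q}$ if there are maps $\alpha:M_{p,q}\to eXf$ and $\beta:B(\cl H)\to M_{p,q}$ that satisfy (i) and (ii) of Theorem~\ref{matrix}, with $\beta(z)=\beta(ezf)$ for all $z$. By (iii) of that theorem, if $e$ dominates $p'$ of the $P_l$ and $f$ dominates $q'$ of the $Q_{l'}$, then $eXf$ carries $M_{p',q'}$.

Since $X$ need not be weak*-closed, some care is required in joining infinitely many such corners. We use the argument with almost disjoint sets from Whitley's proof of Phillips' theorem \cite{Wh}.

\begin{lemma}\label{glue}
Let $(e_k)$ and $(f_k)$ be two sequences of mutually orthogonal projections in $\cl M$.
\begin{itemize}
\item[(i)] If $e_kXf_k$ carries $M_{k,k}$ for every $k$, then $B(\cl H)\prec X$.
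\item[(ii)] If $e_kXf_k$ carries $M_{1,k}$ for every $k$, then $\li(R)\prec X$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z_k$ be the matrix space in question, with maps $\alpha_k$ and $\beta_k$. For $A\subseteq\bb N$, let $Z_A$ be the $\li$-sum of the $Z_k$ with $k\in A$, regarded as a subspace of $Z_{\bb N}$. The formulas
\[
\alpha(z)=\sum_k\alpha_k(z_k),\qquad \beta(x)=(\beta_k(x))_k
\]
define maps $\alpha:Z_{\bb N}\to B(\cl H)$ and $\beta:B(\cl H)\to Z_{\bb N}$. Here the sum is block diagonal and converges strongly. The map $D=\beta\Phi\alpha-\mathrm{id}$ vanishes on the finitely supported sequences.

Let $\cl A$ be an uncountable family of infinite subsets of $\bb N$ with pairwise finite intersections. Suppose that $\phi$ is a bounded functional on $Z_{\bb N}$ that vanishes on the finitely supported sequences. Finitely many members of $\cl A$ become disjoint after deleting a finite set, so $\sum_{A\in\cl A}\|\phi|_{Z_A}\|\le\|\phi\|$. Thus $\phi$ vanishes on $Z_A$ for all but countably many $A\in\cl A$. The coordinates of $D$ are countably many such functionals. Hence $D$ vanishes on $Z_A$ for some $A\in\cl A$, and so $Z_A\prec X$.

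For any infinite $A$, the identity of $B(\ell^2)$ factors completely contractively through the $\li$-sum of the $M_{k,k}$, $k\in A$. The first map takes the upper left corners, and the second takes a weak* limit along a free ultrafilter. This proves (i). In the same way, $R$ factors completely contractively through the $\li$-sum of the $M_{1,k}$, $k\in A$. Splitting $A$ into infinitely many infinite sets proves (ii).
\end{proof}

\begin{prop}\label{large}
Let $X$ be a bimodule that is the range of the idempotent $\Phi$.
\begin{itemize}
\item[(i)] If $X$ is not sparse, then $B(\cl H)\prec X$.
\item[(ii)] If there is no finite rank projection $g\in\cl M$ for which $(I-g)X$ is column normed, then $\li(R)\prec X$.
\item[(iii)] If there is no finite rank projection $g\in\cl M$ for which $X(I-g)$ is row normed, then $\li(C)\prec X$.
\end{itemize}
\end{prop}
\begin{proof}
For (i), suppose that $eXf$ is not sparse, and fix $k$. This corner contains operators of norm one for which both $\rho$ and $\kappa$ are arbitrarily small. Apply Theorem~\ref{matrix} to it with $p=q=2k$, and set
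\[
e'=P_1+\dots+P_k,\quad e''=e-e',\quad f'=Q_1+\dots+Q_k,\quad f''=f-f'.
\]
All four resulting corners carry $M_{k,k}$, and at least one of them is not sparse. Let $e_kXf_k$ be the corner diagonally opposite to that one. Then $(e-e_k)X(f-f_k)$ is not sparse. Starting from $e=f=I$ and repeating this for $k=1,2,\dots$, we obtain the hypothesis of Lemma~\ref{glue}(i).

For (ii), call $eXf$ {\em wide} if there is no finite rank projection $g\le e$ in $\cl M$ for which $(e-g)Xf$ is column normed. If $e$ or $f$ is split into two projections, then one of the two parts of a wide corner is wide. Removing a finite rank projection from $e$ leaves a wide corner wide.

Let $eXf$ be wide, and let $\delta>0$. We claim that there is a splitting $e=e'+e''$ such that $e'Xf$ is wide and $e''Xf$ contains an operator $y$ with $\|y\|=1$ and $\kappa(y)<\delta$. Choose $y_0\in eXf$ with $\|y_0\|=1$ and $\kappa(y_0)<\delta/3$. Choose a unit vector $\eta$ such that $\zeta=y_0\eta$ has $\|\zeta\|^2>2/3$.

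If the component of $\zeta$ in the atomic part of $\cl M$ has squared norm greater than $1/3$, take a finite rank projection $e''\le e$ in $\cl M$ with $\|e''\zeta\|^2>1/3$. Otherwise the component in the continuous part has squared norm greater than $1/3$. In that case we can split $e=e'+e''$ so that $\|e'\zeta\|^2$ and $\|e''\zeta\|^2$ both exceed $1/6$, and we label the parts so that $e'Xf$ is wide. In both cases $e'Xf$ is wide and $\|e''y_0\|>1/3$. So $y=e''y_0/\|e''y_0\|$ proves the claim.

Now fix $k$, take $\delta$ small enough, and apply Theorem~\ref{matrix} to $e''Xf$ with $p=1$ and $q=2k$. This gives a splitting $f=f'+f''$ for which both $e''Xf'$ and $e''Xf''$ carry $M_{1,k}$. After relabelling, $e'Xf'$ is wide. Set $e_k=e''$ and $f_k=f''$, and continue inside $e'Xf'$. Lemma~\ref{glue}(ii) then yields (ii).

Part (iii) follows by interchanging left and right throughout.
\end{proof}

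\begin{proof}[Proof of Theorem~\ref{main}]
If $X$ is not sparse, then $B(\cl H)\prec X\prec B(\cl H)$ by Proposition~\ref{large}. Hence $X\cong B(\cl H)$ by Lemma~\ref{pel}.

Assume that $X$ is sparse. By Proposition~\ref{embed} and Remark~\ref{converse}, it is not completely isomorphic to $B(\cl H)$. Consider the corners $(I-e_0)X(I-f_0)$, where $e_0,f_0\in\cl M$ are finite rank projections. Being row normed or column normed persists when $e_0$ and $f_0$ are enlarged. So we can choose one such corner $Y$ that is row normed if any of them is, and column normed if any of them is. Then
\[
X\cong Y\oplus e_0X\oplus(I-e_0)Xf_0.
\]
The minimal projections of $\cl M$ have rank one. Hence $e_0X$ is a finite direct sum of separable row Hilbert spaces, and $(I-e_0)Xf_0$ is a finite direct sum of separable column Hilbert spaces.

It remains to identify $Y$, which is itself a sparse, complemented bimodule. Suppose that $J$ embeds $Y$ completely isomorphically into an operator space $Z$. Extend $J^{-1}$ to a completely bounded map of $Z$ into $B(\cl H)$, and compose with the idempotent onto $Y$. This shows that $Y\prec Z$. We apply this to the embeddings of Proposition~\ref{embed}. There are four cases.

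If $Y$ is both row and column normed, then $Y\prec\li$. By Lindenstrauss' theorem \cite{Li}, $Y$ is finite dimensional or isomorphic to $\li$. Such an isomorphism is automatically a complete isomorphism, since $Y$ embeds completely isomorphically into $\li$ and every bounded map into $\li$ is completely bounded.

If $Y$ is row normed but not column normed, then by the choice of $Y$, Proposition~\ref{large}(ii) applies to it. Thus $\li(R)\prec Y\prec\li(R)$, and $Y\cong\li(R)$.

If $Y$ is column normed but not row normed, then in the same way $Y\cong\li(C)$.

If $Y$ is neither, then both (ii) and (iii) of Proposition~\ref{large} apply. Set $Z=\li(R)\oplus\li(C)$. Two uses of Lemma~\ref{pel} give $Y\cong Y\oplus Z$. Since $Y$ is sparse, $Y\prec Z$, and so $Y\oplus Z\cong Z$. Hence $Y\cong Z$.

Finally, $R\oplus R\cong R$ and $R\oplus\li(R)\cong\li(R)$, and the same holds for $C$. Each of the infinite dimensional spaces that occur absorbs finite dimensional summands. So $X$ is isomorphic to one of the first twelve spaces in \eqref{list}. As Banach spaces, these twelve reduce to $\ell^2$, $\li$, $\li\oplus\ell^2$ and $\li(\ell^2)$.
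\end{proof}

Note that when $\cl M$ has no minimal projections, $e_0=f_0=0$ in this proof. So the range of a nonzero, bounded, idempotent $L^\infty(\bb T)$-bimodule map on $B(L^2(\bb T))$ is completely isomorphic to $\li$, $\li(R)$, $\li(C)$, $\li(R)\oplus\li(C)$ or $B(\cl H)$.

\section{Bimodules Without Projections}

In the proof of Theorem~\ref{matrix}, the idempotent served to bring the truncated operators back into $X$. In this section we show that for discrete MASAs the truncation can be avoided, while for continuous MASAs the idempotent cannot be dispensed with.

We use the theorem of Marcus, Spielman and Srivastava \cite[Corollary~1.5]{MSS}. It says that finitely many vectors $u_i\in\bb C^d$ with $\sum u_iu_i^*\le I$ and $\|u_i\|^2\le\delta$ can be divided into $k$ classes so that, on each class,
\[
\Big\|\sum u_iu_i^*\Big\|\le(1/\sqrt k+\sqrt\delta)^2.
\]
It is stated there for $\sum u_iu_i^*=I$, and the general case follows by adjoining further small vectors.

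Let $\cl D$ be the diagonal MASA on $\ell^2(\bb N)$. A weak*-closed $\cl D$-bimodule consists of all the bounded matrices supported on some set $E\subseteq\bb N\times\bb N$. The sets in (ii) below are the Schur bounded patterns of Davidson and Donsig \cite{DD}.

\begin{thm}\label{discrete}
Let $X$ be the weak*-closed $\cl D$-bimodule with support $E$. Exactly one of the following holds:
\begin{itemize}
\item[(i)] $X$ contains a completely isometric copy of $B(\ell^2)$,
\item[(ii)] for some $n$, $E$ is the union of a set with at most $n$ points in each row and a set with at most $n$ points in each column.
\end{itemize}
In case (ii), $X$ is the range of a bounded Schur idempotent. It is then finite dimensional or completely isomorphic to one of the first twelve spaces in \eqref{list}.
\end{thm}
\begin{proof}
Assume (ii). Then $E$ is a disjoint union of finitely many sets, each having at most one point in every row or at most one point in every column. Each such set supports a contractive Schur idempotent whose range is an $\li$-sum of column spaces or of row spaces. So $X$ is completely complemented and embeds completely isomorphically into $\li(R)\oplus\li(C)$. By Remark~\ref{converse}, (i) fails. The last claim follows from Theorem~\ref{main}.

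Assume that (ii) fails. We claim that for every $n$ there is a nonempty finite set $F\subseteq E$ all of whose nonempty rows and columns contain more than $n$ points. Otherwise, every finite subset of $E$ could be exhausted by successively removing a row or a column with at most $n$ remaining points. This would give a decomposition as in (ii) for each finite subset, and hence for $E$ by compactness.

Deleting the first $N$ rows and columns from $F$ costs each remaining row or column at most $N$ points. So $F$ can also be chosen to avoid any prescribed finite set of rows and columns.

Let $r_i$ and $c_j$ be the sizes of the rows and columns of $F$. Let $y\in X$ have entries $(r_ic_j)^{-1/2}$ on $F$ and $0$ elsewhere. The unit vectors $\xi=(\sqrt{r_i/|F|})$ and $\eta=(\sqrt{c_j/|F|})$ satisfy $y\eta=\xi$ and $y^*\xi=\eta$. Hence $\|y\|=1$ by Schur's test. The rows and columns of $y$ have norm at most $\delta=n^{-1/2}$.

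Write $y=ab$ with $a=|y^*|^{1/2}$ and $bb^*=|y^*|$, as in the proof of Theorem~\ref{matrix}. Then $a\xi=\xi$ and $b^*\xi=\eta$. By \eqref{root}, the columns of $a$ and of $b$ have squared norm at most $\delta$.

Fix $k$, and put $\theta=(1+\sqrt{k\delta})^2$. The theorem of Marcus, Spielman and Srivastava divides the rows of $F$ into classes with diagonal projections $P_1,\dots,P_k$, and its columns into classes with diagonal projections $Q_1,\dots,Q_k$, so that
\[
A_l=k\,aP_la\le\theta I,\qquad B_l=k\,bQ_lb^*\le\theta I.
\]
Define $\alpha:M_k\to X$ and $\beta:B(\ell^2)\to M_k$ by
\[
\alpha(E_{l,l'})=kP_lyQ_{l'}=(\sqrt kP_la)(\sqrt k\,bQ_{l'}),\qquad
\beta(z)=\big(k\langle zQ_{l'}\eta,P_l\xi\rangle\big)_{l,l'}.
\]
As before, $\|\alpha\|_{cb}\le\theta$. Also $\|\beta\|_{cb}\le\theta$, since $k\|P_l\xi\|^2=\langle A_l\xi,\xi\rangle$ and $k\|Q_l\eta\|^2=\langle B_l\xi,\xi\rangle$. The map $\beta\alpha$ is the Schur multiplier with entries $\langle B_{l'}\xi,A_l\xi\rangle$.

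The operators $\theta I-A_l$ are positive, and $\sum_l\langle(\theta I-A_l)\xi,\xi\rangle=k(\theta-1)$. Therefore $\|(\theta I-A_l)\xi\|^2\le k\theta(\theta-1)$, and the same holds for $B_l$. As $n\to\infty$ we have $\theta\to1$, so all the entries of $\beta\alpha$ tend to $1$.

Consequently, there are complete contractions $\alpha_k:M_k\to X$ whose inverses have cb-norm at most $1+1/k$. We may choose them so that their ranges occupy mutually disjoint finite sets of rows and of columns. Let $x^{(k)}$ denote the upper left $k\times k$ corner of $x\in B(\ell^2)$. Then $x\mapsto\sum_k\alpha_k(x^{(k)})$ is a complete isometry of $B(\ell^2)$ into $X$.
\end{proof}

We finish with an example showing that this dichotomy fails for continuous MASAs.

\begin{thm}
There is a weak*-closed $L^\infty(\bb T)$-bimodule in $B(L^2(\bb T))$ that contains no completely isomorphic copy of $B(\ell^2)$ and does not embed completely isomorphically into $\li(R)\oplus\li(C)$.
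\end{thm}
\begin{proof}
For $n\ge2$, let $\Omega_n$ be the profinite completion of the free group on generators $g_1,\dots,g_n$, with its Haar measure. Let $u_s$ denote left translation by $g_s$ on $L^2(\Omega_n)$, and set
\[
X_n=\Big\{\sum_{s=1}^n f_su_s: f_s\in L^\infty(\Omega_n)\Big\}.
\]
Choose a finite quotient of $\Omega_n$ in which the $g_s$ have distinct images, and let $(e_i)$ be the partition into cosets of its kernel. If $x=\sum f_su_s$, then $f_s=\sum_ie_ixu_s^*e_i$. So the coefficients are unique and depend weak*-continuously on $x$, and $X_n$ is a weak*-closed bimodule. The operator $y_n=\frac1n\sum_su_s$ has norm one, while $\|e_iy_n\|=\|y_ne_i\|=n^{-1/2}$.

We claim that $X_n$ is a Banach lattice in the coordinates $(f_s)$. Let $\epsilon_1,\dots,\epsilon_n$ be functions on $\Omega_n$ that factor through a finite quotient $\Gamma$ and take values in a finite subgroup $\Lambda\subseteq\bb T$. By freeness, the formula
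\[
g_s\cdot(\gamma,z)=(g_s\gamma,\epsilon_s(g_s\gamma)z)
\]
defines an action on the finite set $\Gamma\times\Lambda$, and this action extends continuously to $\Omega_n$. Let $\varphi(\omega)$ be the second coordinate of $\omega\cdot(1,1)$. Then $\varphi(g_s\omega)=\epsilon_s(g_s\omega)\varphi(\omega)$, which says that $\varphi u_s\bar\varphi=\epsilon_su_s$. Hence $\|\sum\epsilon_sf_su_s\|=\|\sum f_su_s\|$.

Every unimodular measurable function is an almost everywhere limit of functions of this kind, and every function in the unit ball of $L^\infty$ is an average of two unimodular ones. It follows that $\|\sum w_sf_su_s\|\le\|\sum f_su_s\|$ whenever $|w_s|\le1$. This proves the claim.

Let $X$ be the $\li$-sum of the $X_n$, acting on $\bigoplus_nL^2(\Omega_n)$. It is a weak*-closed bimodule over a continuous MASA on a separable Hilbert space, and such a MASA is unitarily equivalent to $L^\infty(\bb T)$. The operators $y_n$ show that $X$ is not sparse. By Remark~\ref{converse}, it does not embed completely isomorphically into $\li(R)\oplus\li(C)$.

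A completely isomorphic copy of $B(\ell^2)$ in $X$ would be complemented, by the extension theorem. But $X$ is a Banach lattice, and by the theorem of Gordon and Lewis \cite{GL}, $B(\ell^2)$ is not isomorphic to a complemented subspace of any Banach lattice.
\end{proof}

\end{document}
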